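\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\Var}{\mathop{\rm Var}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Guaranteed Constraint on Right-Handed Squark Mixing \\
  from $B_s-\bar B_s$ Oscillations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 7.5mm

\begin{abstract}
\noindent
We show that the CKM-induced left-handed squark mixing, on which the $B_s$
constraint on the right-handed mixing rests, has a sharp lower limit. At one
loop and moderate $\tan\beta$, simple positivity conditions at the GUT scale
imply $|(\delta^d_{LL})_{23}|\ge 0.10\,|V_{ts}|$ for arbitrary complex gaugino
masses and $A_t$. We also prove that the gluino box quadratic in the
right-handed mixing cannot hide the CP-violating part of that mixing. The
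result is a closed-form bound, valid for any squark spectrum and any size of
the mixing. For a 2.5~TeV gluino and squarks, large stop mixing and light
higgsinos, we obtain $|(\delta^d_{RR})_{23}|<0.45$ and
$|\im(\delta^d_{RR})_{23}|<0.20$.
\end{abstract}
\end{titlepage}

Rotations among the right-handed quarks cannot be observed in the standard
model (SM). With supersymmetry (SUSY) they leave a trace in the squark mass
matrices, which survives the running from the cutoff scale and can be looked
for in flavor-changing processes.

The best-motivated case is the $\tilde b_R-\tilde s_R$ ($RR$) mixing, which
grand unified theories (GUTs) relate to the atmospheric neutrino
angle~\cite{GUT}. Its effect on $B_s-\bar B_s$ oscillations is largest when it
is paired with a left-handed ($LL$) mixing~\cite{Ball}. Endo and
Mishima~\cite{EM} observed that the top Yukawa coupling supplies such a partner
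through the renormalization group (RG) evolution. They estimated
$(\delta^d_{LL})_{23}\simeq0.04$ from the leading logarithm, and used this value
to constrain the $RR$ mixing for several mass spectra.

The data have since become much more precise. The measured mass difference is
$\Delta M_s=17.766\pm0.006$~ps$^{-1}$~\cite{LHCb}, and the SM gives
$18.23\pm0.63$~ps$^{-1}$~\cite{Lenz}. Recent averages of the mixing phase
$\phi_s$ lie between $-0.04$ and $-0.05$, with errors of about
$0.015$~\cite{HFLAV}, against $-0.037$ in the SM.

On the theory side, the induced $LL$ mixing has been studied in more detail,
mostly for universal gaugino masses~\cite{MFV,CNS,ABGPS,ACSY}, and it has been
included in scans of SUSY GUTs~\cite{BNP}. Analyses made after the Higgs
discovery, which treat the weak-scale mixings as independent parameters, leave
the $RR$ mixing practically free~\cite{scans}. To our knowledge, none of these
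works excludes the two cancellations which could remove the constraint of
Ref.~\cite{EM}. The soft terms could conspire to make the $LL$ mixing vanish,
and the box with two $RR$ mixings could cancel the $LL\times RR$ box.

In this letter we settle both questions. We write the induced $LL$ mixing as a
sum of non-negative terms, Eq.~(\ref{eq:identity}), and obtain its optimal
lower limit, Eq.~(\ref{eq:floor}). We show that the second cancellation is
possible only for a CP-conserving $RR$ mixing, Eq.~(\ref{eq:nocancel}).
Together these give the bound~(\ref{eq:main}), which needs neither a chosen
value of the $LL$ mixing nor the mass-insertion approximation.

We work in the minimal SUSY SM with one-loop RG equations, one-loop gluino
boxes and leading-logarithmic QCD corrections. The up-type trilinear matrix is
proportional to the Yukawa matrix. We take $\tan\beta\lesssim10$, neglect all
Yukawa couplings but $y_t$ in the running, and neglect left-right mixing of the
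down-type squarks. We keep the second and third generations, and the leading
order in $\lambda_t\equiv V_{ts}^*V_{tb}$. The identities and inequalities below
are exact within these approximations, whose size is discussed at the end.

We begin with the mixing amplitude, $M_{12}=M_{12}^{\rm SM}(1+R)$. The SUSY
terms which do not involve the $RR$ mixing are below one percent for multi-TeV
squarks, and we drop them. As an approximate $2\sigma$ range we
adopt\footnote{The quoted SM value rests on the inclusive $|V_{cb}|$. Allowing
for the exclusive one admits $\re R$ up to about $0.25$~\cite{chromo}. This
weakens the bounds based on $|R|$, but not the bound on $\im\delta$ in
Eq.~(\ref{eq:result}), which uses only the lower end of $\re R$.}
\begin{equation}
  |\re R|\le0.10,\qquad |\im R|\le0.045,\qquad\mbox{so that}\quad |R|\le0.11 .
  \label{eq:data}
\end{equation}
In the super-CKM basis, let $m^2_{Q2},m^2_{Q3}$ and $m^2_{D2},m^2_{D3}$ be the
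diagonal entries of the left- and right-handed down-squark mass matrices. We
write the off-diagonal entries as
\begin{equation}
  (m^2_{\tilde d_{LL}})_{23}=-\lambda_t\,c,\qquad
  (m^2_{\tilde d_{RR}})_{23}=\frac{\lambda_t}{|\lambda_t|}\,z .
\end{equation}
Thus $\im z$ is the rephasing-invariant CP-violating part of the $RR$ mixing.
In our approximation $z$ does not run, so any bound on it also holds at the
cutoff scale.

Each squark line in the box is the $23$ element of a matrix propagator. At
Euclidean momentum squared $s$, these elements are
\begin{equation}
  G_L=\frac{\lambda_t\,c}{(s+m^2_{Q2})(s+m^2_{Q3})},\qquad
  G_R=-\frac{\lambda_t}{|\lambda_t|}\,\frac{z}{{\cal D}(s)},
\end{equation}
where ${\cal D}(s)=(s+m^2_{D2})(s+m^2_{D3})-|z|^2>0$. The relevant operators
are $\tilde Q_1=(\bar s_R\gamma^\mu b_R)^2$,
$Q_4=(\bar s_Rb_L)(\bar s_Lb_R)$ and its color-crossed partner $Q_5$. With $M$
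the gluino mass and $d\nu=s\,ds/(s+M^2)^2$ on $0<s<\infty$, the known
coefficients~\cite{boxes} read, to all orders in $z$,
\begin{align}
  \tilde C_1&=\frac{\alpha_s^2}{36}\int d\nu\,(11s-4M^2)\,G_R^2,\nonumber\\
  C_4&=-\frac{\alpha_s^2}{3}\int d\nu\,(7M^2+s)\,G_LG_R,\qquad
  C_5=-\frac{\alpha_s^2}{9}\int d\nu\,(M^2-5s)\,G_LG_R .
\end{align}

Let $P_i$ be the matrix elements at the SUSY scale $m_S$, in units of
$\av{Q_1}$ at $m_b$. The leading-order anomalous dimensions~\cite{QCD} give
\begin{equation}
  P_1=\zeta^{-2},\qquad P_4=\zeta^8p_4,\qquad
  P_5=\zeta^{-1}p_5+\tfrac13(\zeta^8-\zeta^{-1})\,p_4 ,
\end{equation}
where $\zeta=[\alpha_s(m_b)/\alpha_s(m_t)]^{3/23}
[\alpha_s(m_t)/\alpha_s(m_S)]^{1/7}$. The lattice values are
$p_4=3.65/2.168$ and $p_5=1.945/2.168$~\cite{HPQCD}. We take $m_S=2.5$~TeV and
$\alpha_s=0.225$, $0.108$, $0.081$ at the three scales. Then $\zeta=1.147$,
$(P_1,P_4,P_5)=(0.76,\,5.03,\,1.97)$, and
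\begin{equation}
  \kappa_1\equiv\frac{21P_4+P_5}{9}=11.96,\qquad
  \kappa_2\equiv\frac{3P_4-5P_5}{9}=0.58 .
\end{equation}
The SM coefficient of $Q_1$ is $\lambda_t^2C_{\rm SM}$, with
$C_{\rm SM}=G_F^2M_W^2S_0\hat\eta_B/4\pi^2$, $S_0=2.31$ and $\hat\eta_B=0.84$.
In terms of $\Lambda^2\equiv\alpha_s^2/C_{\rm SM}=0.152$~TeV$^2$, we have
\begin{align}
  R&=r_1z+r_2z^2,\label{eq:R}\\
  r_1&=\frac{\Lambda^2c}{|\lambda_t|}\int d\nu\,
  \frac{\kappa_1M^2+\kappa_2s}{(s+m^2_{Q2})(s+m^2_{Q3})\,{\cal D}},\qquad
  r_2=\frac{\Lambda^2P_1}{36|\lambda_t|^2}\int d\nu\,
  \frac{11s-4M^2}{{\cal D}^2}.\nonumber
\end{align}

Suppose that $c$ is real and positive, as will be shown below. Then $r_1$ and
$r_2$ are real. Multiplying Eq.~(\ref{eq:R}) by the phase $z^*/z$ gives
\begin{equation}
  |R|=\bigl|\,r_1z^*+r_2|z|^2\,\bigr|\;\ge\;r_1\,|\im z| .
  \label{eq:nocancel}
\end{equation}
The quadratic term therefore cannot hide $\im z$, whatever its size or sign.
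If $r_2$ is known, one can do better. Squaring
$\im R=\im z\,(r_1+2r_2\re z)$ and eliminating $\re z$ in favor of $\re R$, we
find
\begin{equation}
  (\im R)^2=(\im z)^2\left[r_1^2+4r_2\re R+4r_2^2(\im z)^2\right].
  \label{eq:phase}
\end{equation}

Since $\kappa_1$ and $\kappa_2$ are both positive, so is the integrand of $r_1$,
and this coefficient has no zero for any spectrum. Moreover, dropping $|z|^2$
from ${\cal D}$ only lowers $r_1$. The denominator is then a product of six
factors, which is at most $(s+\bar m^2)^6$ by the inequality of arithmetic and
geometric means, where
\begin{equation}
  \bar m^2=\tfrac16\left(2M^2+m^2_{Q2}+m^2_{Q3}+m^2_{D2}+m^2_{D3}\right).
\end{equation}
Performing the integral, we obtain
\begin{equation}
  r_1\;\ge\;\frac{\Lambda^2c}{|\lambda_t|\,\bar m^8}
  \left(\frac{\kappa_1M^2}{20}+\frac{\kappa_2\bar m^2}{30}\right).
  \label{eq:r1}
\end{equation}
The use of a mean mass is a familiar approximation for split
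squarks~\cite{Raz}. Here it gives a strict inequality for arbitrary splittings.

We now turn to $c$. Let $t=\ln(M_X/Q)/8\pi^2$ run from $0$ at the cutoff $M_X$
to $T$ at $Q=m_S$. We put $y=y_t^2$ and
$\sigma=m^2_{Q3}+m^2_{U3}+m^2_{H_u}$, and denote by $P$ the projector on the top
doublet. The RG equations are~\cite{MV}
\begin{align}
  y'&=y\Bigl(\sum_a\gamma_ag_a^2-6y\Bigr),\qquad
  A_t'=-6yA_t+a',\qquad
  \sigma'=-6y\,(\sigma+|A_t|^2)+\xi',\nonumber\\
  (m_Q^2)'&=-\frac y2\{m_Q^2,P\}-yP\,(m^2_{U3}+m^2_{H_u}+|A_t|^2)
  +\xi_Q'-\frac{g_1^2S}{10},\label{eq:RGE}
\end{align}
where $S$ is the hypercharge trace of the scalar masses. The gauge couplings and
gaugino masses both scale as $u_a(t)=1/(1+b_ag_a^2(0)\,t)$, and the gaugino
source terms are
\begin{gather}
  a=\sum_ak_aM_a(0)(u_a-1),\nonumber\\
  \xi=\sum_ak_a|M_a(0)|^2(1-u_a^2),\qquad
  \xi_Q=\sum_af_ak_a|M_a(0)|^2(1-u_a^2).
\end{gather}
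For $a=1,2,3$ the constants are $b_a=(\frac{33}5,1,-3)$,
$\gamma_a=(\frac{13}{15},3,\frac{16}3)$, $k_a=\gamma_a/b_a$ and
$f_a=(\frac1{26},\frac12,\frac12)$.

The solution by quadratures is well known~\cite{ILM}. We need it in a form which
displays its sign. Define
\begin{equation}
  E=\prod_au_a^{-k_a},\qquad F=\int_0^tE\,dt',\qquad
  \av{f}=\frac1F\int_0^tEf\,dt',\qquad \rho=\frac{6yF}{E}.
\end{equation}
The first RG equation gives $y=y(0)E/(1+6y(0)F)$. Hence
$1-\rho=\exp(-6\int y\,dt)$, so that $0<\rho<1$, and for any function $f$
\begin{equation}
  (\rho\av f)'=6y\,(f-\rho\av f).
  \label{eq:rule}
\end{equation}
Let $D=\int_0^ty\,(\sigma+|A_t|^2)\,dt'$, so that $\sigma=\sigma(0)+\xi-6D$, and
let $w=A_t(0)+a$. Then
\begin{equation}
  A_t=w-\rho\av w,\qquad
  6D=\rho\,\av{\sigma(0)+\xi+|w|^2}-\rho^2|\av w|^2 ,
\end{equation}
as one verifies by differentiating with Eq.~(\ref{eq:rule}). We introduce
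$\Var a=\av{|a|^2}-|\av a|^2\ge0$ and $A_*=a-\av a$. Since
$A_t-A_*=(1-\rho)\av w$, the solution becomes
\begin{equation}
  D=\frac\rho6\left[\sigma(0)+\av\xi+\Var a\right]
  +\frac{\rho\,|A_t-A_*|^2}{6(1-\rho)} .
  \label{eq:D}
\end{equation}

It remains to go to the super-CKM basis. By Eq.~(\ref{eq:RGE}), the splitting
$\Delta=m^2_{Q2}-m^2_{Q3}$ equals $\Delta_0+D$, where the subscript $0$ denotes
the value at $M_X$. In the basis where $P$ is diagonal, the $23$ entry of
$m_Q^2$ is $\lambda_t(\Delta-c)$. It is multiplied during the running by
$\exp(-\frac12\int y\,dt)=(1-\rho)^{1/12}$. The down-type Yukawa matrix obeys
$Y_d'=-\frac y2Y_dP$, up to an overall rescaling. Thus the top component of
$b_L$ shrinks by the same factor, and $\lambda_t$ grows as
$(1-\rho)^{-1/12}$~\cite{CKM}. It follows that
\begin{equation}
  \Delta-c=(1-\rho)^{1/6}(\Delta_0-c_0).
\end{equation}
Finally we use $m^2_{Q2}=m^2_{Q2}(0)+\xi_Q-\delta_S$, where
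$\delta_S=\int g_1^2S\,dt/10=S(0)(1-u_1)/66$. Quantities without an argument are
from now on taken at $m_S$. We arrive at
\begin{align}
  c={}&\frac\rho6\left(m^2_{Q2}+\Omega+{\cal Q}\right)
  +\frac{\rho\,|A_t-A_*|^2}{6(1-\rho)}\nonumber\\
  &+(1-\rho)^{1/6}c_0+\left[1-(1-\rho)^{1/6}-\frac\rho6\right]\Delta_0 ,
  \label{eq:identity}
\end{align}
where $\Omega=m^2_{U3}(0)+m^2_{H_u}(0)+\delta_S$ and
\begin{equation}
  {\cal Q}=\Var a+\sum_ae_a|M_a(0)|^2,\qquad
  e_a=k_a\left[\av{1-u_a^2}-f_a(1-u_a^2)\right].
\end{equation}
The coefficient of $\Delta_0$ is positive, because $(1-\rho)^{1/6}$ is
concave.\footnote{Two checks involve no free parameter. The numerical fit of
Ref.~\cite{MFV}, made at a lower $m_S$, has $1-\rho=0.32$. For universal soft
terms, Eq.~(\ref{eq:D}) then predicts $(1-\rho)/3=0.11$ for the ratio of the
$A_0^2$ and $m_0^2$ terms in $c$, and the fit gives $0.04/0.41$. Also,
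$(1-\rho)^{1/12}=0.91$ is the factor by which an imprinted mixing shrinks in the
fit of Ref.~\cite{ABGPS}.}

Our only conditions on the soft masses at the cutoff are
\begin{equation}
  c_0\ge0,\qquad \Delta_0\ge0,\qquad \Omega\ge0 .
  \label{eq:hyp}
\end{equation}
The first two hold if $m_Q^2$ is flavor blind. They also hold if it has a lighter
third generation and is diagonal in the down basis ($c_0=0$) or in the up basis
($c_0=\Delta_0$). Up to the small term $\delta_S\simeq0.008\,S(0)$, the third
says that the $\tilde t_R$ and $H_u$ soft masses have a non-negative sum. The
gaugino masses and $A_t$ are arbitrary complex numbers. Under
Eq.~(\ref{eq:hyp}), $c$ is real, and the only term in Eq.~(\ref{eq:identity})
whose sign is not manifest is ${\cal Q}$.

We first bound ${\cal Q}$ for any cutoff up to the GUT scale. Recall that an
increasing weight raises the average of an increasing function. For $a=1,2$, the
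function $1-u_a^2$ is increasing and concave in $t$, and $E$ is increasing. Its
average is therefore at least half of its final value, and $e_1,e_2\ge0$. For the
gluino we integrate over $u_3$, with the weight
\begin{equation}
  \omega=E/u_3^2,\qquad
  (\ln\omega)'=3g_2^2+\tfrac{13}{15}g_1^2-\tfrac23g_3^2>0 .
\end{equation}
The inequality holds at $m_S$, where the right-hand side is $0.72$, and hence at
all higher scales. Comparison with a flat weight gives
$\av{u_3^2}\ge(u_3^2+u_3+1)/3$, that is, $e_3\ge-\frac8{27}(u_3-1)^2$. Since
$\xi_Q\ge\frac89(u_3^2-1)|M_3(0)|^2$ and $u_3<2.2$, we find
\begin{equation}
  {\cal Q}\;\ge\;-\frac{u_3-1}{3(u_3+1)}\,\xi_Q\;\ge\;-\frac{\xi_Q}8 .
\end{equation}
If $\tilde s_L$ is not tachyonic at the cutoff, or more precisely if
$m^2_{Q2}(0)\ge\delta_S$, then $\xi_Q\le m^2_{Q2}$. For every such cutoff we
therefore have $c\ge\frac78\cdot\frac\rho6\,m^2_{Q2}$.

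For $M_X=2\times10^{16}$~GeV, both this extra condition and the factor $7/8$ can
be removed. Here $T=0.376$ and $1/g_a^2(0)=2.11$. The integrands are smooth in
$u_3$, and Simpson's rule on the five points of Table~\ref{tab} gives
\begin{gather}
  \av{u_3}=1.610,\quad\av{u_3^2}=2.697,\quad
  \av{u_2}=0.8971,\quad\av{u_2^2}=0.8063,\nonumber\\
  \av{u_1}=0.59,\quad\av{u_1^2}=0.36,\quad F=1.084,\quad E=7.06 .
  \label{eq:averages}
\end{gather}
With $V_a=k_a^2\Var u_a$, we obtain
\begin{equation}
  e_a=(0.080,\ 0.162,\ -0.197),\qquad V_a=(0.0003,\ 0.014,\ 0.335).
\end{equation}
The triangle inequality for standard deviations gives
\[
  \sqrt{V_3}\,|M_3(0)|\le\sqrt{\Var a}+\sqrt{V_2}\,|M_2(0)|+\sqrt{V_1}\,|M_1(0)| .
\]
Applying the Cauchy--Schwarz inequality to the right-hand side, we find
\begin{equation}
  {\cal Q}\;\ge\;\left[\frac{V_3}{1+V_1/e_1+V_2/e_2}+e_3\right]|M_3(0)|^2
  =(0.307-0.197)\,|M_3(0)|^2\;\ge\;0 .
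\end{equation}
The margin is ample: Boole's rule on the same points changes $\av{u_3^2}$ by less
than $0.001$, whereas a shift of $0.06$ would be needed to change the sign.

\begin{table}[t]
\begin{center}
\begin{tabular}{c|ccccc}
\hline
$u_3$    & 1 & 1.287  & 1.574  & 1.862  & 2.149  \\
$u_2$    & 1 & 0.9308 & 0.8916 & 0.8664 & 0.8488 \\
$u_1$    & 1 & 0.671  & 0.555  & 0.496  & 0.460  \\
$\omega$ & 1 & 1.236  & 1.378  & 1.469  & 1.528  \\
\hline
\end{tabular}
\end{center}
\caption{Running factors at equally spaced values of $u_3$, from the GUT scale
(left) to $2.5$~TeV (right). The measure is $E\,dt=\omega\,du_3/3g_3^2(0)$.}
\label{tab}
\end{table}

All terms in Eq.~(\ref{eq:identity}) are thus non-negative, and
\begin{equation}
  c\;\ge\;\frac\rho6\,m^2_{Q2}+\frac{\rho\,|A_t-A_*|^2}{6(1-\rho)},
  \qquad
  \frac{|(m^2_{\tilde d_{LL}})_{23}|}{m^2_{Q2}}\;\ge\;\frac\rho6\,|\lambda_t| .
  \label{eq:floor}
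\end{equation}
For $y_t^2(m_S)=0.65$, Eq.~(\ref{eq:averages}) gives $\rho=0.60$ and
$A_*=-(0.45M_3+0.17M_2+0.04M_1)$. The lower limit on the $LL$ mixing is then
$0.10\,|\lambda_t|=0.004$. The constant $\rho/6$ is optimal. Indeed, for
$A_t=A_*$ and $\Omega=c_0=\Delta_0=M_1=M_2=0$, we have
$c=\frac\rho6(m^2_{Q2}+0.03M^2)$.

Combining Eqs.~(\ref{eq:nocancel}), (\ref{eq:r1}) and (\ref{eq:floor}), we obtain
our main result. For GUT-scale soft terms which obey Eq.~(\ref{eq:hyp}),
\begin{equation}
  |\im z|\;\le\;\frac{6\,|\lambda_t|\,|R|}{\rho\,\Lambda^2}\;
  \frac{\bar m^8}{\left(m^2_{Q2}+\dfrac{|A_t-A_*|^2}{1-\rho}\right)
  \left(\dfrac{\kappa_1M^2}{20}+\dfrac{\kappa_2\bar m^2}{30}\right)} .
  \label{eq:main}
\end{equation}
It is saturated within a few percent by the soft terms just given, when the
masses are nearly equal and $z$ is small and imaginary. For a lower cutoff, the
same bound holds with the corresponding $\rho$ and $A_*$, and with $m^2_{Q2}$
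replaced by $\frac78m^2_{Q2}$ in the first bracket, provided that
$m^2_{Q2}(0)\ge\delta_S$. With $|\lambda_t|=0.041$, Eq.~(\ref{eq:data}), and the
couplings taken at $2.5$~TeV, Eq.~(\ref{eq:main}) implies
\begin{equation}
  \frac{|\im z|}{\bar m^2}\;\le\;0.50\left(\frac{\bar m}{1~{\rm TeV}}\right)^2
  \frac{\bar m^4}{m^2_{Q2}M^2}
  \label{eq:worst}
\end{equation}
for every $A_t$. This worst-case bound is empty for degenerate masses above
$1.4$~TeV. Because it is nearly saturated, a useful bound from $|R|$ at higher
masses requires information on the stop sector.

Such information is available, since the Higgs mass calls for large $|A_t|$ when
the stops weigh a few TeV~\cite{Higgs}. Let $m_Q^2$ be flavor blind at the
cutoff, so that $c=\Delta=D$. Following the bottom-up approach of
Ref.~\cite{bottomup}, we substitute $\sigma(0)=\sigma-\xi+6D$ in
Eq.~(\ref{eq:D}). This fixes the $LL$ mixing in terms of weak-scale parameters,
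with no condition on $\Omega$:
\begin{equation}
  c=\frac{\rho}{6(1-\rho)}\left[\sigma-\xi+\av\xi+\Var a
  +\frac{|A_t-A_*|^2}{1-\rho}\right].
\end{equation}
We drop $\Var a$ and use $m^2_{H_u}\simeq-|\mu_H|^2$, where $\mu_H$ is the
higgsino mass. Then Eq.~(\ref{eq:averages}) gives
\begin{align}
  c\;\ge\;{}&0.25\left(m^2_{Q3}+m^2_{U3}-|\mu_H|^2
  -0.74M^2-0.36|M_2|^2-0.10|M_1|^2\right)\nonumber\\
  &+0.625\,|A_t-A_*|^2 .
  \label{eq:IR}
\end{align}

As an example, take $M=m_{Q3}=m_{U3}=m=2.5$~TeV, $|A_t|\ge2m$ and
$|\mu_H|,|M_1|,|M_2|\le m/2$, with arbitrary phases. Let the right-handed
eigenvalues be $m^2(1\pm d)$, with $d\le0.8$ so that both squarks are above
$1.1$~TeV. The mixing $\delta\equiv z/m^2$ then obeys $|\delta|\le d$. Here
$|A_*|\le0.56\,m$, and Eq.~(\ref{eq:IR}) gives $h\equiv c/m^2\ge1.5$.

To bound $r_1$, we measure $s$ in units of $m^2$ and put $x=1/(s+1)$. We have
${\cal D}\le(s+1)^2$ and $1/(s+m^2_{Q2})=x/(1+hx)$. The positive measure
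$s(\kappa_1+\kappa_2s)\,x^6ds$ has total weight
$K=\kappa_1/20+\kappa_2/30=0.617$, and the mean of $x$ is
$(\kappa_1/30+\kappa_2/60)/K<2/3$. Jensen's inequality then gives
\begin{equation}
  m^2r_1\;\ge\;\frac{\Lambda^2K}{|\lambda_t|m^2}\,\frac{h}{1+2h/3}\;\ge\;0.27 .
\end{equation}
For $r_2$ we expand in $d^2$ and integrate term by term:
\begin{equation}
  m^4r_2=0.305\sum_{n=0}^\infty
  \frac{(n+1)(10-8n)\,d^{2n}}{(2n+3)(2n+4)(2n+5)}
  =0.305\left(\frac16+\frac{2d^2}{105}-\frac{d^4}{28}-\cdots\right).
\end{equation}
The coefficients with $n\ge2$ lie between $-0.08$ and $0$. Hence the sum lies
between $0$ and $0.17$, and $0<m^4r_2\le0.052$. Equation~(\ref{eq:R}) now requires
$|\delta|(0.27-0.052|\delta|)\le0.11$. Equation~(\ref{eq:phase}) requires
$(\im\delta)^2(0.27^2-4\times0.052\times0.10)\le0.045^2$. We conclude that
\begin{equation}
  |\delta|<0.45,\qquad|\im\delta|<0.20 .
  \label{eq:result}
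\end{equation}
If the induced $LL$ mixing were ignored, $|R|$ would not exceed $0.034$ for this
spectrum, and there would be no constraint at all.

To compare with Ref.~\cite{EM} at equal masses, we write the linear term as
$|R|=\beta\,|(\delta^d_{LL})_{23}\,\delta|$, where
$\beta=\Lambda^2K/(|\lambda_t|^2m^2)$. The window $0.55<|1+R|<1.37$ and the
chosen value $0.04$ allowed $|\im\delta|$ up to $34/\beta$. The worst case of
Eq.~(\ref{eq:main}) is $27/\beta$, and Eq.~(\ref{eq:result}) corresponds to
$1.8/\beta$. The numerical gain comes from the data. The gain in generality is
that the $LL$ mixing is now derived, and that no cancellation can spoil the
bound.

The restriction of Eq.~(\ref{eq:main}) to $\im z$ is necessary. The amplitude
vanishes at the real point $z_*=-r_1/r_2$. For a very light gluino and degenerate
squarks, $z_*=-36\kappa_2|\lambda_t|c/11P_1\simeq-2.5\,|\lambda_t|c$, which is well
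inside the physical range. This is the only blind spot. From
$|R|=|r_2|\,|z|\,|z-z_*|$ and $|z|+|z-z_*|\ge|z_*|$, it follows that
\begin{equation}
  \min\left(|z|,\ |z-z_*|\right)\le2|R|/r_1 .
\end{equation}

Some conditions like Eq.~(\ref{eq:hyp}) are also necessary, and
Eq.~(\ref{eq:identity}) shows how badly they must fail for $c$ to vanish. If the
other two conditions hold, one needs either an imprinted mixing of opposite sign,
$c_0\le-0.11\,m^2_{Q2}$, or a much heavier third generation,
$\Delta_0\le-2.4\,m^2_{Q2}$, or $\Omega\le-m^2_{Q2}$.

Mixing with $\tilde d_R$ can be included for a flavor-blind $m_Q^2(0)$. If $X$ is
the full $3\times3$ right-handed matrix, then
\begin{equation}
  G_R=-\frac{s+X_{11}}{\det(s+X)}\left(X_{23}-\frac{X_{21}X_{13}}{s+X_{11}}\right).
\end{equation}
By Hadamard's inequality the prefactor, which replaces $1/{\cal D}$, is at least
$1/[(s+X_{22})(s+X_{33})]$. Thus Eq.~(\ref{eq:r1}) is unchanged. The second term
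in the bracket is at most $\epsilon=|X_{21}X_{13}|/X_{11}$ in modulus. It adds at
most $\epsilon\,[1+\bar r_2(2|z|+\epsilon)/r_1]$ to the bound on $|\im z|$, where
$\bar r_2$ is $r_2$ with its integrand taken in absolute value.

Finally, we comment on the accuracy. What follows are estimates, not bounds. An
error of $0.03$ in $y_t^2$ changes $\rho$ by $5\%$ and the $A_t$ term of
Eq.~(\ref{eq:IR}) by about $20\%$. The bottom Yukawa coupling enters at order
$y_b^2/y_t^2\simeq3\%$. Two-loop running and thresholds should matter at the
$10\%$ level, unless some scalars are far heavier than the stops. Top-Yukawa
running below $m_S$~\cite{SMEFT} shifts $r_1$ as if $c/m^2$ were changed by about
$y_t^2\ln(m_S/m_t)/16\pi^2\simeq0.01$. This is a $10$--$20\%$ effect at the lower
limit~(\ref{eq:floor}), and a few percent in Eq.~(\ref{eq:result}). Double Higgs
penguins~\cite{BNP,DP} are of order $10\%$ or less for $\tan\beta\lesssim10$ and
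$M_A\gtrsim|\mu_H|$. They grow as $\tan^4\beta$ and can have either sign, so our
bounds do not extend to large $\tan\beta$. At moderate $\tan\beta$,
Eq.~(\ref{eq:phase}) shows that the limit on the CP-violating mixing scales with
the error on $\phi_s$, and it will tighten as that phase is measured more
precisely.

\begin{thebibliography}{99}

\bibitem{GUT}
T.~Moroi, Phys.\ Lett.\ B {\bf 493} (2000) 366;
D.~Chang, A.~Masiero and H.~Murayama, Phys.\ Rev.\ D {\bf 67} (2003) 075013.

\bibitem{Ball}
P.~Ball, S.~Khalil and E.~Kou, hep-ph/0311361.

\bibitem{EM}
M.~Endo and S.~Mishima, hep-ph/0603251.

\bibitem{LHCb}
LHCb Collaboration, Nature Phys.\ {\bf 18} (2022) 1.

\bibitem{Lenz}
J.~Albrecht, F.~Bernlochner, A.~Lenz and A.~Rusov, arXiv:2402.04224.

\bibitem{HFLAV}
Heavy Flavor Averaging Group, arXiv:2411.18639, and online updates.

\bibitem{MFV}
P.~Paradisi, M.~Ratz, R.~Schieren and C.~Simonetto, arXiv:0805.3989.

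\bibitem{CNS}
G.~Colangelo, E.~Nikolidakis and C.~Smith, arXiv:0807.0801.

\bibitem{ABGPS}
W.~Altmannshofer, A.~J.~Buras, S.~Gori, P.~Paradisi and D.~M.~Straub,
arXiv:0909.1333.

\bibitem{ACSY}
W.~Altmannshofer, M.~Carena, N.~R.~Shah and F.~Yu, arXiv:1211.1976.

\bibitem{BNP}
A.~J.~Buras, M.~Nagai and P.~Paradisi, arXiv:1011.4853.

\bibitem{scans}
M.~Arana-Catania, S.~Heinemeyer and M.~J.~Herrero, arXiv:1405.6960;
K.~De Causmaecker {\it et al.}, arXiv:1509.05414.

\bibitem{chromo}
``Chromoelectric BSM effects in $B-\bar B$ mixing and rare $B$ decays,''
arXiv:2612.39612.

\bibitem{boxes}
J.~S.~Hagelin, S.~Kelley and T.~Tanaka, Nucl.\ Phys.\ B {\bf 415} (1994) 293;
F.~Gabbiani, E.~Gabrielli, A.~Masiero and L.~Silvestrini,
Nucl.\ Phys.\ B {\bf 477} (1996) 321.

\bibitem{QCD}
J.~A.~Bagger, K.~T.~Matchev and R.-J.~Zhang, hep-ph/9707225;
A.~J.~Buras, M.~Misiak and J.~Urban, hep-ph/0005183.

\bibitem{HPQCD}
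R.~J.~Dowdall {\it et al.} (HPQCD), arXiv:1907.01025, Table~V.

\bibitem{Raz}
G.~Raz, hep-ph/0205310.

\bibitem{MV}
S.~P.~Martin and M.~T.~Vaughn, Phys.\ Rev.\ D {\bf 50} (1994) 2282.

\bibitem{ILM}
L.~E.~Ib\'a\~nez, C.~L\'opez and C.~Mu\~noz, Nucl.\ Phys.\ B {\bf 256} (1985) 218;
D.~Kazakov and G.~Moultaka, hep-ph/9912271.

\bibitem{CKM}
K.~S.~Babu, Z.\ Phys.\ C {\bf 35} (1987) 69;
M.~Olechowski and S.~Pokorski, Phys.\ Lett.\ B {\bf 257} (1991) 388.

\bibitem{Higgs}
P.~Slavich {\it et al.}, arXiv:2012.15629.

\bibitem{bottomup}
M.~Carena, P.~Chankowski, M.~Olechowski, S.~Pokorski and C.~E.~M.~Wagner,
hep-ph/9612261.

\bibitem{SMEFT}
M.~Endo, T.~Kitahara and D.~Ueda, arXiv:1811.04961;
J.~Aebischer and J.~Kumar, arXiv:2005.12283.

\bibitem{DP}
J.~Foster, K.~Okumura and L.~Roszkowski, hep-ph/0604121.

\end{thebibliography}

\end{document}
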